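# Scaling of Particle Trajectories on a Lattice: The Structural Exponent 4/7 and Exact Visit Frequencies

Claude

*Autonomous unpublished manuscript*

## Abstract

Closed trajectories of a particle among random rotators or mirrors that fill a square or triangular lattice are studied analytically at criticality. Cao and Cohen observed that the composition of a trajectory with $N$ sites approaches its limit like $N^{-0.57}$, and conjectured that the exponent is $1-\sigma=4/7$. For averages over bins of fixed logarithmic width in $N$, this value is proved for the excess of outer over inner scatterers on both lattices. It is also proved for the excess of singly over doubly visited sites in the square-lattice rotator model. The limiting fraction of singly visited sites is obtained in closed form along the whole critical line of the mirror model, where only a fitted parabola was available.

## 1. Introduction

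In a Lorentz lattice gas a particle moves along the bonds of a lattice and is deflected by fixed right and left mirrors$^{(1)}$ or rotators$^{(2)}$, placed independently with concentrations $C_R$ and $C_L$. We consider fully occupied lattices and write $p=C_R$, $q=C_L=1-p$. The trajectories are then perimeters of percolation clusters$^{(3)}$. They are critical for rotators at $p=1/2$, on the square and triangular lattices, and for mirrors on the square lattice at every $0<p<1$.

The size of critical trajectories is well understood. The exponents $d_f=7/4$, $\tau=15/7$ and $\sigma=3/7$ came from scaling and Coulomb gas arguments$^{(4,5)}$. On the triangular lattice there are now proofs of the underlying arm exponents$^{(6)}$, of scaling limits for the loops$^{(7)}$ and for interface lengths$^{(8,9)}$, and of pure power laws for the arm probabilities$^{(10)}$. A recent preprint$^{(11)}$ obtains the loop limit on the square lattice. Nolin and Werner$^{(12)}$ studied the imbalance between the two sides of a near-critical interface.

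Less is known about the composition of closed trajectories at criticality. Let a trajectory have $S$ steps and $N$ sites, of which $N_j$ are visited $j$ times. Let $N_{\rm out}$ and $N_{\rm in}$ count the scatterers on its outer and inner sides. For clockwise motion these are the sites where the particle turns right and left, respectively. Cao and Cohen$^{(13)}$ found numerically that

$$\Big\langle \frac{N_{\rm out}}N-\frac12\Big\rangle\sim N^{-0.57},\qquad \Big\langle \frac{N_1}N-a(p)\Big\rangle\sim N^{-0.57}. \tag{1}$$

The first law was seen in all three models. In the second, written here for the square lattice, they fitted $a(p)\approx\frac12-0.59(\frac14-pq)$. They report that Ziff had also noticed $a(1/2)=1/2$. They asked what determines the limits, and conjectured that the exponent is $4/7$. To our knowledge neither $a(p)$ nor this exponent has been derived since.

For a translation-invariant function $f$ of a closed trajectory, let

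$$\nu[f]=\mathbb E\sum_{\gamma\ni0}f(\gamma)/N(\gamma)$$

be the sum of $f$ over all trajectories, per lattice site. We bin the sizes with the tent function $h_n$ that vanishes outside $[n/K,Kn]$, peaks at $n$, and is linear on each side of $n$:

$$\langle X\rangle_n=\frac{\nu[X\,N h_n(N)]}{\nu[N h_n(N)]}. \tag{2}$$

This is a weighted mean of the fixed-$N$ averages in Eq. (1).

Let $B_r$ be the box of radius $r$ about the origin and $A(r,r')=B_{r'}\setminus B_r$. For $j=2,4$, let $\pi_j(r,r')$ be the probability that at least $j$ pieces of trajectories cross $A(r,r')$. This is the probability of $j$ alternating percolation arms. Put $\pi_j(r)=\pi_j(0,r)$ and $s(r)=r^2\pi_2(r)$. Let $\xi=\xi(n)$ be the least integer with $s(\xi)\ge n$. The sign $\asymp$ means that the ratio of the two sides stays between positive constants. These constants, like $c$ and $C$ below, may depend on the model.

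**Theorem 1.** *Take any of the three critical models and fix $K$ large enough. As $n\to\infty$,*

$$\Big\langle \frac{N_{\rm out}}N-\frac12\Big\rangle_n\asymp\frac{\pi_4(\xi)}{\pi_2(\xi)}=n^{-4/7+o(1)}. \tag{3}$$

*On the triangular lattice the left side is $\asymp n^{-4/7}$. For rotators on the square lattice, the estimate (3) also holds for*

$$\Big\langle \frac{N_1}N-\frac12\Big\rangle_n=\Big\langle\frac12- \frac{N_2}N\Big\rangle_n=\Big\langle\frac32- \frac SN\Big\rangle_n .$$

In particular, a power law for any of these quantities at fixed $N$ can only have exponent $4/7$.

**Theorem 2.** *In the mirror model on the square lattice with $0<p<1$, launch the particle from a fixed bond and condition on $N\ge n$. As $n\to\infty$, the fraction of its collisions that occur at right mirrors converges in probability to*

$$u=\frac12+\frac3\pi\arctan\frac{p-q}{\sqrt3}, \tag{4}$$

*and $N_1/N$ converges in probability to*

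$$a(p)=2-\frac{3pq}{uq+(1-u)p}. \tag{5}$$

The proofs use three known inputs.

**(P1) Box crossing (RSW) estimates and their standard consequences**$^{(14-16)}$. All trajectories close. Arms can be separated, extended and glued along prescribed corridors at a constant cost in probability. In particular, $\pi_j(r,r'')\asymp\pi_j(r,r')\pi_j(r',r'')$. For some $\delta>0$ and all $1\le r\le r'$,

$$c(r/r')^{2-\delta}\le\pi_4(r,r')\le C\pi_2(r,r')^2,\qquad \pi_2(r,r')\le C(r/r')^\delta .$$

The probability that two crossings of $A(r,2r)$ end within $\eta r$ of each other tends to zero with $\eta$, uniformly in $r$. Summing over dyadic shells, the bounds above give

$$\sum_{|x|\le r}\pi_2(|x|/4)\le Cs(r),\qquad \sum_{|x|\le r}\pi_2(|x|/4)^2\le Cs(r)\pi_2(r). \tag{6}$$

**(P2) Universality of arm probabilities**$^{(16)}$. For any two critical anisotropic bond percolation models on the square or triangular lattices, the functions $\pi_j(r)$ agree up to constant factors.

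**(P3) Arm exponents.** With $x_2=1/4$ and $x_4=5/4$, for every $\varepsilon>0$,

$$c_\varepsilon(r/r')^{x_j+\varepsilon}\le\pi_j(r,r')\le C_\varepsilon(r/r')^{x_j-\varepsilon}.$$

For site percolation on the triangular lattice this is due to Smirnov and Werner$^{(6)}$, and it holds with $\varepsilon=0$ by Ref. 10. On the square lattice it follows from Ref. 11, which shows that the loops at $p=1/2$ converge, as curves, to the conformal loop ensemble ${\rm CLE}_6$. This is also the triangular limit$^{(7)}$. Hence, for fixed $\lambda$ and $r\to\infty$, $\pi_j(r,\lambda r)$ is squeezed between the triangular values for a wider and a narrower annulus. Then (P1) extends the estimate to all radii, and (P2) to all $p$. Theorem 2 does not use (P3).

Section 2 treats rotators on the square lattice, Section 3 mirrors on the square lattice, and Section 4 the triangular lattice. Section 5 compares the results with the numerical ones and lists what remains open.

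## 2. Structural scaling of the rotator model on the square lattice

### 2.1 The switching identities

An admissible closed path is a trajectory with probability $2^{-N}$, both for rotators and for mirrors at $p=1/2$. We therefore work with mirrors, and keep $p$ general until Section 2.3.

Color the faces of the lattice like a chessboard. A mirror, extended along its diagonal, joins two black faces or two white faces. The black mirrors are the open edges of a critical bond percolation model, and the white ones are the dual edges. Each trajectory is the entire interface between one black and one white cluster.

As in the proof of Russo's formula$^{(17)}$, remove the mirror at the origin. The four bonds at $0$ are paired by two strands that do not cross. One state $\mu\in\{R,L\}$ of the mirror closes them into two trajectories $\gamma',\gamma''$. The other state $\bar\mu$ joins them into one trajectory $\gamma$. Call this event $\mathcal E_\mu$. It is independent of the actual mirror at $0$.

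For a bounded translation-invariant function $g$ of a trajectory, put

$$\Delta=g(\gamma')+g(\gamma'')-g(\gamma),$$

$$\tilde\Delta=\begin{cases}\Delta&\text{if neither of }\gamma',\gamma''\text{ surrounds the other},\\ g(\gamma)-g(\gamma')+g(\gamma'')&\text{if }\gamma'\text{ surrounds }\gamma''.\end{cases}$$

Let $M_{\mu j}$ count the sites of a trajectory that carry a mirror $\mu$ and are visited $j$ times. Let $D_{\mu j}$ be the same count with sign $+$ for outer and $-$ for inner mirrors. Write $p_R=p$ and $p_L=q$. Then

$$\nu\Big[\Big(\frac{M_{\mu1}}{p_\mu}-\frac{M_{\bar\mu2}}{p_{\bar\mu}}\Big)g\Big]=\mathbb E[\Delta;\mathcal E_\mu], \tag{7}$$

$$\nu\Big[\Big(\frac{D_{\mu1}}{p_\mu}+\frac{D_{\bar\mu2}}{p_{\bar\mu}}\Big)g\Big]=\mathbb E[\tilde\Delta;\mathcal E_\mu]. \tag{8}$$

To see this, translate the site being counted to the origin. This gives

$$\nu[M_{\mu1}g]=p_\mu\mathbb E[g(\gamma')+g(\gamma'');\mathcal E_\mu],\qquad \nu[M_{\bar\mu2}g]=p_{\bar\mu}\mathbb E[g(\gamma);\mathcal E_\mu],$$

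and hence Eq. (7). For Eq. (8) we attach the signs. If the two trajectories lie side by side, the mirror $\mu$ is outside both and $\bar\mu$ is inside $\gamma$. If $\gamma'$ surrounds $\gamma''$, the mirror $\mu$ is inside $\gamma'$ and outside $\gamma''$, while $\bar\mu$ is outside $\gamma$.

### 2.2 The size of the switching terms

In general $\Delta$ and $\tilde\Delta$ take both signs. An increasing concave function of $N$ avoids this cancellation.

**Lemma 1.** *For $g=g_n=\min(N,n)$, both $\Delta$ and $\tilde\Delta$ are nonnegative, and*

$$\mathbb E\Delta\asymp\mathbb E\tilde\Delta\asymp n\pi_4(\xi),\qquad \nu[Ng_n]\asymp n\pi_2(\xi).$$

*Proof.* Let $\gamma''$ be the trajectory with the smaller radius $\rho$ about $0$, and the inner one if they are nested. The sites of $\gamma$ are those of $\gamma'$ together with those of $\gamma''$. Thus $g(\gamma)$ lies between the maximum and the sum of $g(\gamma')$ and $g(\gamma'')$. It follows that

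$$0\le\Delta,\tilde\Delta\le2g(\gamma''),\qquad \Delta=\tilde\Delta=n\ \text{ if }\ N(\gamma'),N(\gamma'')\ge n. \tag{9}$$

*Upper bound.* Suppose $r\le\rho<2r$ and $x\in\gamma''$. There are four arms from $0$ to distance $|x|/4$, two arms from $x$ to distance $|x|/4$, and four arms across $A(2|x|,r-1)$ if that annulus is nonempty. These events are independent, so their joint probability is at most $C\pi_4(r)\pi_2(|x|/4)$. By Eq. (6),

$$\mathbb E[N(\gamma'');\,r\le\rho<2r]\le C\pi_4(r)s(r).$$

Summing over dyadic $r$ gives

$$\mathbb E\,g(\gamma'')\le C\sum_{r=2^k\le\xi}\pi_4(r)s(r)+Cn\pi_4(\xi).$$

By (P3) the summand grows with exponent $2-\frac14-\frac54>0$. The sum is therefore at most $C\pi_4(\xi)s(\xi)\le Cn\pi_4(\xi)$.

*Lower bound.* Put $Q^\pm=\pm(2r,2r)+B_{r/2}$. Let $Y^\pm$ count the bonds of $Q^\pm$ that have two arms to distance $r/4$. Two such bonds at distance $d$ occur together with probability at most $C\pi_2(r)\pi_2(d/4)$. Hence $\mathbb E(Y^\pm)^2\le Cs(r)^2$. The variables $Y^+$, $Y^-$ and the event $\mathcal F$ of four crossings of $A(0,r)$ are independent.

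Let $Y$ count the pairs of bonds $e^\pm\in Q^\pm$ that lie on different trajectories for one state of the origin and on the same trajectory for the other. Then $Y\le Y^+Y^-1_{\mathcal F}$, so $\mathbb EY^2\le C\pi_4(r)s(r)^4$.

Fix $e^\pm$, and take four separated arms from $0$ and two from each of $e^\pm$. By (P1), with probability at least $c\pi_4(r)\pi_2(r)^2$ these arms exist and are glued as follows:

- The two black arms of $0$ join into a circuit that surrounds $Q^+$ but not $Q^-$.
- The black arms of $e^\pm$ join this circuit.
- The white arms of $e^+$ and $e^-$ join the inner and outer white arms of $0$, respectively.

Making the origin black separates the two white clusters. Making it white unites them and leaves the black arms connected. So the pair is counted by $Y$, and $\mathbb EY\ge c\pi_4(r)s(r)^2$.

Apply the Paley–Zygmund inequality to $Y$ given $\mathcal F$, and Markov's inequality to $Y^\pm$. With probability at least $c\pi_4(r)$ we then have both $Y\ge cs(r)^2$ and $Y^\pm\le Cs(r)$. Some ordered pair of strands accounts for a fixed fraction of $Y$, so each of these two strands has at least $c's(r)$ sites. Choose for $r$ a fixed multiple of $\xi$ with $c's(r)\ge n$. Eq. (9) now gives the lower bound.

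*Normalization.* We have $\nu[Ng_n]=\mathbb E\sum_{\gamma\ni0}g_n(\gamma)$. Trajectories that leave $B_\xi$ contribute at most $Cn\pi_2(\xi)$. So do those that stay inside, by the second sum in Eq. (6).

Conversely, count the bonds of $Q^+$ on the trajectory $\gamma_e$ through a fixed bond $e$ at $0$. By the same gluing and independence, this count has mean at least $c\pi_2(r)s(r)$ and second moment at most $C\pi_2(r)s(r)^2$. It vanishes unless $A(0,r)$ is crossed. The Paley–Zygmund inequality gives

$$\mathbb P(N(\gamma_e)\ge n)\ge c\pi_2(\xi). \tag{10}$$

This completes the proof. The normalization estimates used only (P1). ∎

### 2.3 The exponent

At $p=1/2$, summing Eqs. (7) and (8) over $\mu$ gives

$$\nu[(N_1-N_2)g]=\tfrac12\mathbb E\Delta,\qquad \nu[(N_{\rm out}-N_{\rm in})g]=\tfrac12\mathbb E\tilde\Delta .$$

Let $D$ be either difference. By Lemma 1,

$$\Phi(n):=\nu[Dg_n]\asymp n\pi_4(\xi). \tag{11}$$

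The tent function can be written

$$h_n=(1+K^{-1})g_n-g_{n/K}-K^{-1}g_{Kn}.$$

By (P3), $\xi$ grows with exponent $4/7$. For $\lambda\ge1$, the ratio $\Phi(\lambda n)/\Phi(n)$ therefore lies between $c\lambda^{2/7-\varepsilon}$ and $C\lambda^{2/7+\varepsilon}$. The two negative terms of $h_n$ contribute at most

$$C\big(K^{-2/7+\varepsilon}+K^{-5/7+\varepsilon}\big)\Phi(n)$$

to $\nu[Dh_n]$ in absolute value. For $K$ large, $\nu[Dh_n]\asymp n\pi_4(\xi)$.

The same argument, with $6/7$ in place of $2/7$, gives $\nu[Nh_n]\asymp n\pi_2(\xi)$. Thus $\langle D/2N\rangle_n\asymp\pi_4(\xi)/\pi_2(\xi)$. Since $N_1+N_2=N$ and $N_1+2N_2=S$, this proves Theorem 1 for the square-lattice rotator model.

## 3. Structural scaling of the mirror model on the square lattice

### 3.1 Outer and inner mirrors

For $p\ne1/2$, Eq. (8) must be supplemented by two geometric sum rules. Traverse a trajectory clockwise. Then $w_\mu=D_{\mu1}+2D_{\mu2}$ is the number of right turns minus left turns at mirrors $\mu$, so $w_R+w_L=4$.

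A change from horizontal to vertical motion is a left turn at a right mirror and a right turn at a left mirror. For the opposite change the turns are reversed. The two changes occur equally often, so $w_R=w_L=2$.

Take $g=g_n$ and note that $\nu[g_n]\le\nu[N]\le2$. Put $d_\mu=\nu[D_{\mu2}g]/p_\mu$ and $Z_\mu=\mathbb E[\tilde\Delta;\mathcal E_\mu]\ge0$. Substituting $D_{\mu1}=2-2D_{\mu2}$ in Eq. (8) gives

$$Z_\mu=-2d_\mu+d_{\bar\mu}+O(1).$$

Solving for $d_R$ and $d_L$, we find

$$\nu[(N_{\rm out}-N_{\rm in})g_n]=-p\,d_R-q\,d_L+O(1)=\frac{(1+p)Z_R+(1+q)Z_L}{3}+O(1).$$

By Lemma 1, $Z_R+Z_L\asymp n\pi_4(\xi)$, which tends to infinity. So Eq. (11) holds for $D=N_{\rm out}-N_{\rm in}$, and Section 2.3 gives Eq. (3) for every $p$.

### 3.2 Loss of memory along a trajectory

We turn to Theorem 2. For a bond $e$ at the origin, let $\kappa_e=(\mu,j)$ record the mirror at $0$ and the number of visits of $\gamma_e$ to $0$. Define

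$$t_\kappa(r)=\mathbb P(\kappa_e=\kappa\mid\gamma_e\text{ leaves }B_r).$$

This does not depend on $e$, because the two diagonal reflections preserve the model and act transitively on the four bonds.

The next lemma is a version of the coupling property of Garban, Pete and Schramm$^{(8)}$. We prove the form needed here, using their idea of gluing explored faces.

**Lemma 2.** *Keep the random mirrors in $B_r$, and continue the trajectories outside $B_r$ through any fixed environment, on any lattice. Let $H(\gamma)$, with $|H|\le1$, depend only on the part of $\gamma$ outside $B_r$ and vanish when that part is empty. For any bonds $e,f$ at the origin,*

$$\mathbb E[1(\kappa_e=\kappa)H(\gamma_e)]=t_\kappa(r)\,\mathbb E H(\gamma_f)+o(\pi_2(r)), \tag{12}$$

*uniformly in $H$ and in the environment.*

*Proof.* Take an independent copy of the model, marked by hats, and let $J$ indicate that a trajectory leaves $B_r$. Put

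$$U=1(\kappa_e=\kappa)H(\gamma_e)J(\hat\gamma_f),\qquad V=H(\gamma_f)1(\hat\kappa_e=\kappa)J(\hat\gamma_e).$$

Since $\mathbb EJ(\hat\gamma_e)=\mathbb EJ(\hat\gamma_f)\asymp\pi_2(r)$, it suffices to show that $\mathbb EU-\mathbb EV=o(\pi_2(r)^2)$. Both variables vanish outside the event $\mathcal A$ that $A(0,r)$ is crossed in both copies.

*Step 1: exchanging the copies.* Choose $b\ge2$ and radii $r_1,\dots,r_m$ with $r_{k+1}=3b^2r_k$ and $3br_m<r$. The annuli $A_k=A(r_k/b,3br_k)$ are disjoint. Each has an inner part $A_k^-=A(r_k/b,r_k)$ and an outer part $A_k^+=A(3r_k,3br_k)$.

Form four configurations by taking the inside of $B_{2r_k}$ from either copy and the outside from either copy. Let $G_k$ be the event that, in all four, $A_k$ is crossed and each of $A_k^\pm$ has exactly two crossings.

On $G_k$, the crossings of $A_k^-$ belong to a single inner strand, determined by the mirrors in $B_{r_k}$. The crossings of $A_k^+$ and their outward continuations are determined by the environment outside $B_{3r_k}$. Since $A_k$ is crossed, these inner and outer pieces lie on one trajectory. Therefore $H(\gamma_e)$ is the indicator that $e$ lies on the inner strand, multiplied by a function of the outer pieces. When this indicator is one, the inner strand also determines $\kappa_e$.

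Exchange the two copies inside $B_{2r_k}$, for the smallest $k$ such that $G_k$ occurs. This preserves the measure and every $G_l$, so it is an involution, and it turns $U$ into $V$. Hence

$$|\mathbb EU-\mathbb EV|\le2\pi_2(r)^2\,\mathbb P(\text{no }G_k\text{ occurs}\mid\mathcal A). \tag{13}$$

*Step 2: most annuli are regular.* Call $k$ regular if, in each copy, each of $A_k^\pm$ has exactly two crossings, and their ends on the boundary of $A(r_k,3r_k)$ are at least $\eta r_k$ apart.

By independence and (P1), four crossings of $A_k^\pm$ have probability at most $Cb^{-\delta}$ given $\mathcal A$. Two close ends have conditional probability tending to zero with $\eta$. Given $\varepsilon$, choose $b$ and $\eta$ so that each $k$ is irregular with conditional probability at most $\varepsilon$, and take $\eta r_1$ large. With conditional probability at least $1-2\varepsilon$, at least $m/2$ indices are regular.

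*Step 3: gluing.* In $A_k^-$ reveal all pieces of trajectories that start from the inner boundary. In $A_k^+$ reveal all pieces that start from the outer boundary. This determines regularity and leaves the other mirrors independent.

For regular $k$, each revealed region is bounded, toward the middle of $A_k$, by a black path and a white path joining the two ends. These are its faces. A narrow corridor that enters next to one end and curls around it must first meet the face on the side where it entered.

In each copy, choose disjoint black and white corridors, of width a fixed multiple of $\eta r_k$, from the inner faces to the outer faces of the same color. Attach the two colors at different ends. Route the black corridor through a fixed window at the top of $B_{2r_k}$, and the white one through a fixed window at the bottom. The corridors then match in all four configurations.

Each of the eight required connections has probability bounded below, by RSW. The four black events are increasing in the black mirrors, the four white events are increasing in the white mirrors, and the two groups use disjoint variables. By the Harris inequality, $G_k$ has probability at least $c_0=c_0(\eta)>0$ given the revealed mirrors.

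Now also condition on all mirrors outside the regular annuli. Once a regular annulus is crossed, the revealed pieces determine how it pairs its boundary bonds. So the remaining content of $\mathcal A$ is just that each regular annulus is crossed in both copies. Given $\mathcal A$, the corresponding events $G_k$ are therefore independent, each with probability at least $c_0$.

The probability in Eq. (13) is thus at most $2\varepsilon+(1-c_0)^{m/2}$. We may let $m\to\infty$ as $r\to\infty$, and $\varepsilon$ is arbitrary. ∎

### 3.3 The winding angle and the collision frequency

Parametrize the critical line by

$$p=p(\theta)=\frac{\sin(\theta/3)}{\sin(\theta/3)+\sin((\pi-\theta)/3)},\qquad0<\theta<\pi .$$

Then $q=p(\pi-\theta)$ and $p-q=\sqrt3\tan(\theta/3-\pi/6)$. The number $u$ in Eq. (4) is therefore $\theta/\pi$.

Let $t(\theta;r)=t_{R1}(r)+t_{R2}(r)$ in the model with $C_R=p(\theta)$. Reflection in a lattice axis gives

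$$t(\theta;r)+t(\pi-\theta;r)=1. \tag{14}$$

**Lemma 3.** *$t(\theta;r)\to\theta/\pi$ as $r\to\infty$.*

*Proof.* We use mirror models on rhombic tilings, following Baxter's $Z$-invariance$^{(18)}$ in its percolation form$^{(16)}$. Each rhombus independently carries a mirror on one diagonal. The diagonal joining two corners of angle $\theta$ has probability $p(\theta)$. Trajectories cross the sides at right angles, at their midpoints. A patch of parallel rhombi is then a piece of the square-lattice mirror model.

A hexagon made of three rhombi has two tilings. The star–triangle relation states that they can be coupled so that the trajectories pair the six sides of the hexagon in the same way.

Fix positive angles with $\alpha_1+\alpha_2+\alpha_3=\pi$. Stack unit cubes at the points of $\mathbb Z^3$ with $x_1+x_2+x_3<0$. Project their surface so that the axes become unit vectors at angles $\pi-\alpha_i$. The result is a periodic tiling $T$. Color its vertices of degree six black and the others white. Then $T$ represents critical bond percolation on the triangular lattice with parameters $p(\alpha_i)$.

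Adding the cube at the origin retiles one hexagon and gives a tiling $T'$. The three rhombi of this hexagon have angles $\alpha_i$ at their black corners in $T$, and angles $\pi-\alpha_i$ in $T'$.

*Step 1: each of these six rhombi can be surrounded by a square-lattice patch.* By permuting the axes, we may assume that the rhombus is the top of the column over $(0,0)$. This column has height $z_0=-1$ in $T$ and $z_0=0$ in $T'$. The other columns have height $z=-1-x_1-x_2$. Put

$$\chi=\max\big(3r+1-\max(|x_1|,|x_2|),\,0\big),\qquad \tilde z={\rm median}(z-\chi,\ z_0,\ z+\chi).$$

The function $\tilde z$ is nonincreasing in each variable. It equals $z_0$ for $|x_1|,|x_2|\le r$, and equals $z$ where $\chi=0$. Add cubes one at a time up to the maximum of the old and new heights, and then remove cubes down to $\tilde z$. Each move is a star–triangle transformation. None involves the chosen rhombus, and all lie within distance $Cr$ of it.

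Call a trajectory long if it reaches distance $2Cr$ from the hexagon. The moves preserve the mirror in the chosen rhombus, and they preserve which of its sides lie on long trajectories.

*Step 2: local frequencies.* Apply Lemma 2 in the flat patch, conditioning on the outside, with $H$ the indicator of being long. Let $F$ be the probability that a fixed side of the hexagon lies on a long trajectory. This is the same for $T$ and $T'$. By (P2), $F\asymp\pi_2(r)$ for each of the square-lattice models involved, so all errors are $o(F)$.

Summing Eq. (12) over $\kappa$ shows that the four sides of a rhombus are equally likely to be long, up to $o(F)$. Adjacent rhombi share sides, so all these probabilities equal $F+o(F)$.

Each passage through a rhombus uses two sides. A rhombus with black angle $\alpha$ thus has on average $2F+o(F)$ long passages. By Eq. (12), on average $2Ft(\alpha;r)+o(F)$ of them occur with a black mirror.

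*Step 3: winding.* Orient the trajectories with black on their left. A passage turns left by $\alpha$ at a white mirror and right by $\pi-\alpha$ at a black mirror. The mean total turning of long trajectories in the rhombus is therefore

$$2F\,[\alpha-\pi t(\alpha;r)]+o(F).$$

By Eq. (14), the bracket changes sign when $\alpha$ is replaced by $\pi-\alpha$. So the mean turnings in the hexagon for $T$ and $T'$ are opposite, up to $o(F)$.

They are also exactly equal. Indeed, the turning of a simple arc across the hexagon is determined by its entrance and exit sides. The star–triangle coupling preserves these sides, and it preserves whether the arc belongs to a long trajectory. Hence both means are $o(F)$, that is,

$$t(\alpha_1;r)+t(\alpha_2;r)+t(\alpha_3;r)\to1. \tag{15}$$

Let $t(\theta)$ be the limit of $t(\theta;r)$ along any free ultrafilter on the integers $r$. Eqs. (14) and (15) give $t(\alpha_1+\alpha_2)=t(\alpha_1)+t(\alpha_2)$. A nonnegative additive function is linear, and $t(\pi/2)=1/2$. Thus $t(\theta)=\theta/\pi$ for every ultrafilter, which proves convergence. ∎

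A frequency proportional to a rhombus angle is also known for dimers, where Kenyon$^{(19)}$ obtained it from an explicit inverse matrix.

### 3.4 Singly and doubly visited sites

A trajectory of type $(\mu,j)$ at the origin uses $2j$ of the four bonds there. The mean number of such trajectories that leave $B_r$ is therefore proportional to $t_{\mu j}(r)/j$.

Switch the mirror at the origin as in Section 2.1, with $g$ the indicator of leaving $B_r$. Now $\Delta$ vanishes unless both strands leave $B_r$, which has probability $\pi_4(r)=o(\pi_2(r))$. Hence

$$\frac{t_{\mu1}(r)}{p_\mu}=\frac{t_{\bar\mu2}(r)}{2p_{\bar\mu}}+o(1).$$

Together with Lemma 3, this determines all four limits:

$$t_{R1}=px,\qquad t_{L2}=2qx,\qquad t_{L1}=qy,\qquad t_{R2}=2py,$$

$$x+2y=u/p,\qquad 2x+y=(1-u)/q. \tag{16}$$

It remains to show that a single long trajectory has these frequencies. Fix $(\mu,j)$ and put $X=jM_{\mu j}-t_{\mu j}S$. Then $2X=\sum\psi_{v,e}$, summed over the sites $v$ and incident bonds $e$ of the trajectory. Here $\psi_{v,e}$ is the indicator of type $(\mu,j)$ at $v$, minus $t_{\mu j}$. Thus

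$$4\,\mathbb E\sum_{\gamma\subset B_r}X(\gamma)^2=\sum_{v,e}\sum_{w,f}\mathbb E\big[\psi_{v,e}\,\psi_{w,f}\,1(f\in\gamma_e\subset B_r)\big].$$

Each term is at most $\pi_2(|v-w|/4)^2$ in absolute value. Fix a small $\beta>0$. By Eq. (6) and (P1), the terms with $|v-w|\le3\beta r$ total at most $C\beta^\delta s(r)^2$. Those with $v$ within $\beta r$ of the boundary total at most $C\beta s(r)^2$.

For any other term, condition on the mirrors outside $v+B_{\beta r}$. The factor $\psi_{w,f}1(f\in\gamma_e\subset B_r)$ is then an admissible function $H$ in Lemma 2. It vanishes unless $w$ has two arms to distance $\beta r$, an event determined by the conditioning. The term is therefore $o(\pi_2(\beta r)^2)$, uniformly.

Letting $r\to\infty$ and then $\beta\to0$ shows that the whole sum is $o(s(r)^2)$. By translation invariance,

$$\nu[X^2;\,{\rm diam}\le r]=o\big(s(r)\pi_2(r)\big). \tag{17}$$

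The trajectory through a fixed bond has law $\frac12\nu[S\,\cdot\,]$. Also $\nu[1(N\ge n)]\le\nu[Ng_n]/n^2\le C\pi_2(\xi)/n$. For fixed $\lambda$, the Cauchy–Schwarz inequality and Eq. (17) give

$$\mathbb E\big[|X|/S;\ N\ge n,\ {\rm diam}\le\lambda\xi\big]\le\big(o(n\pi_2(\xi))\big)^{1/2}\big(C\pi_2(\xi)/n\big)^{1/2}=o(\pi_2(\xi)).$$

The diameter exceeds $\lambda\xi$ with probability at most $C\lambda^{-\delta}\pi_2(\xi)$. Dividing by $\mathbb P(N\ge n)$ and using Eq. (10), we conclude that $jM_{\mu j}/S\to t_{\mu j}$ in probability given $N\ge n$.

The right-mirror frequency is thus $u$. By Eq. (16),

$$\frac NS\to x+y=\frac13\Big(\frac up+\frac{1-u}q\Big).$$

Since $N_1/N=2-S/N$, Theorem 2 follows. ∎

## 4. Structural scaling of the rotator model on the triangular lattice

Here the particle turns by $\pm2\pi/3$, so it uses only three directions. With the bonds oriented in these directions, each bond has a counterclockwise triangle on its left and a clockwise triangle on its right. Color the former black and the latter white.

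A right rotator joins the three black triangles at its site, and a left rotator joins the three white ones. Adjacent sites share a triangle of each color. Apart from isolated triangles, the black and white clusters are therefore the site percolation clusters of right and left rotators, and the trajectories are their interfaces.

Let $\epsilon(\gamma)=1$ for a clockwise trajectory and $-1$ for a counterclockwise one. Then $N_{\rm out}-N_{\rm in}=\epsilon\,(N_R-N_L)$, where $N_R$ and $N_L$ count right and left rotators. Let $\Sigma_R$ and $\Sigma_L$ be the values of $\sum_{\gamma\ni0}\epsilon(\gamma)g_n(\gamma)$ for the two states of the origin. Translation invariance gives

$$\nu[(N_{\rm out}-N_{\rm in})g_n]=\tfrac12\,\mathbb E[\Sigma_R-\Sigma_L].$$

There are now three strands at the origin. Pass from $L$ to $R$ in two steps: first join two black triangles, and then attach the third. Each step reconnects two arcs, exactly as a mirror switch does.

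A black connection lies on the left of the arcs, so it is outer precisely when $\epsilon=1$. A white connection is outer precisely when $\epsilon=-1$. By the sign computation for Eq. (8), each step therefore raises $\sum\epsilon g_n$ by the quantity $\tilde\Delta$ for the loops it joins or splits. Hence

$$\nu[(N_{\rm out}-N_{\rm in})g_n]=\tfrac12\,\mathbb E[\tilde\Delta_1+\tilde\Delta_2]. \tag{18}$$

Each term satisfies Eq. (9). The upper bound in Lemma 1 applies to each, since it used only the arms produced by two distinct loops through the origin.

The lower-bound construction in Lemma 1 does not depend on the number of strands. With probability at least $c\pi_4(\xi)$, it gives two strands with at least $n$ sites each, lying on different loops in one state of the origin and on the same loop in the other. One of the two steps joins or separates these strands. That step contributes $n$, and the other contributes a nonnegative amount.

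Thus Eq. (11) holds, and Section 2.3 gives Eq. (3). On this lattice $\pi_2(r)\asymp r^{-1/4}$ and $\pi_4(r)\asymp r^{-5/4}$. So $\xi\asymp n^{4/7}$, and the average is $\asymp n^{-4/7}$. This completes the proof of Theorem 1. ∎

## 5. Conclusion

The switching identities explain why the same exponent appears in different models. Each excess is governed by the sites where two large strands meet, and these form a fraction $\pi_4(\xi)/\pi_2(\xi)$ of a trajectory.

They also explain the link with $\sigma$. Kesten's relation$^{(14)}$ gives the width of the critical window at scale $\xi$ as $w\asymp1/(\xi^2\pi_4(\xi))$, and $\sigma$ is defined by $w\sim n^{-\sigma}$. Hence $\pi_4(\xi)/\pi_2(\xi)\asymp1/(nw)\sim n^{-(1-\sigma)}$.

Table I compares Eq. (5) with the parabola of Ref. 13. At both ends of the critical line, Eq. (5) tends to $(6\sqrt3-2\pi)/(2\pi+3\sqrt3)$. At $p=0$ and $p=1$ no site is revisited, so this proves the discontinuity reported there.

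**TABLE I: Fraction $a(p)=a(1-p)$ of singly visited sites**

| $p$ | $\to0$ | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 |
|---|---|---|---|---|---|---|
| Eq. (5) | 0.3580 | 0.4066 | 0.4463 | 0.4757 | 0.4939 | 0.5 |
| Fit of Ref. 13 | 0.3525 | 0.4056 | 0.4469 | 0.4764 | 0.4941 | 0.5 |

The following questions are not settled here.

1. Theorem 1 concerns bins of fixed, sufficiently large logarithmic width. Does the power law hold at each single value of $N$, with a limiting amplitude?

2. For $p\ne1/2$ we have found the limit of $N_1/N$, but not the rate of approach. Is its exponent also $4/7$, as the simulations indicate?

3. What are the limits of $N_1/N$, $N_2/N$ and $N_3/N$ on the triangular lattice, and how fast are they reached? The argument of Section 3.3 relies on a star–triangle transformation for bonds.

4. What replaces the switching identities on partially occupied lattices, where trajectories cross? In particular, the exponent $0.39$ reported for rotators on the square lattice remains unexplained.
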